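\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumitem}
\usepackage[total={150mm,225mm}]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\om}{\ominus}
\newcommand{\op}{\oplus}
\newcommand{\ep}{\varepsilon}
\newcommand{\bv}{\bigvee}
\newcommand{\Ua}{\mathord{\Uparrow}}
\newcommand{\ua}{\mathord{\uparrow}}
\newcommand{\da}{\mathord{\downarrow}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\BFS}{\mathsf{BFS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cs}{\mathrm{cs}}

\begin{document}
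\title{A maximal cartesian closed category of metric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A metric domain is a continuous separated metric space, in the sense of Lawvere, with a least element. It is proved that the metric FS-domains with tensors and cotensors form a maximal cartesian closed category of metric domains. This category contains Jung's FS-domains and the injective $T_0$ approach spaces. It is also proved that a connected metric domain with tensors and cotensors is an FS-domain if and only if all of its iterated function spaces, under the supremum metric, are continuous. Finally, a question of Li and Zhang is answered by a Yoneda complete metric space whose $c$-Scott topology differs from its generalized Scott topology.
\end{abstract}

\section{Introduction}

In 1972, Scott \cite{Scott} showed that the injective $T_0$ spaces are the continuous lattices, and that they form a cartesian closed category. How far this category can be enlarged became a central question of domain theory. Smyth \cite{Smyth} answered it for countably based algebraic domains. Jung \cite{Jung89,Jung90} answered it for continuous domains: the pointed ones have exactly two maximal cartesian closed categories, the FS-domains and the L-domains.

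Scott's results have counterparts for Lawvere's metric spaces \cite{Lawvere}. Hofmann \cite{Hofmann} proved that the injective $T_0$ approach spaces form a cartesian closed category; see also \cite{GH}. Li and Zhang \cite{LZ} proved that these spaces are continuous metric spaces equipped with their Scott distance, and that the contractions between them are the Yoneda continuous maps.

Enlarging this category meets an obstacle that is absent for ordered sets. A metric space is exponentiable only if it has approximate intermediate points \cite{CH}, so even the Yoneda complete spaces do not form a cartesian closed category. One way around this is to restrict the values of the metric \cite{LL}. Recently, Chen and Yang \cite{CY} introduced quantitative FS-domains. These form a monoidal closed category, but they form a cartesian closed one only for the G\"odel t-norm, hence not in the case of metric spaces. To our knowledge, no maximal cartesian closed category of continuous metric spaces has been identified.

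In this paper we exhibit one. It consists of the FS-domains in which all tensors and cotensors by finite numbers exist. Theorem \ref{main} says that a cartesian closed class of metric domains containing three particular members of this category is contained in it. The spaces in the class are only assumed to be continuous and to have a least element. That they must have tensors and cotensors is the part of the theorem with no classical counterpart, since these exist trivially in an ordered set. For connected spaces with tensors and cotensors, Theorem \ref{smyth} gives an analogue of Smyth's theorem in which no test spaces are needed. The last section answers a question raised in \cite[Section 3]{LZ}.

The passage through Lawson compactness to finite separation follows the plan of Jung \cite{Jung89,Jung90}. The six-element test poset, the reduction to finitely many step functions, and the use of a shortest chain without a meet also come from his work.

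\section{Preliminaries: metric domains and function spaces}

A metric is a map $d:X\times X\to[0,\infty]$ with $d(x,x)=0$ that satisfies the triangle inequality. All spaces are separated, so that $x\leq y\iff d(x,y)=0$ defines a partial order. We write $x\to_u y$ for $d(x,y)\leq u$. The numbers $r,s,t,u,v,R$ are finite and non-negative, and $r\om s=\max\{r-s,0\}$. We refer to \cite{LZ} for Yoneda limits and continuous metric spaces, and to \cite{Gierz} for domain theory. In a continuous dcpo, $\Ua a=\{x\mid a\ll x\}$.

A \emph{morphism} is a Yoneda continuous non-expansive map. A \emph{Scott weight} is a morphism into $([0,\infty],d_R)$, where $d_R(x,y)=x\om y$. The \emph{Scott distance} $\sigma(-,A)$ to a subset $A$ is the largest Scott weight that vanishes on $A$ \cite{LZ}.

The formal balls of $X$ form the ordered set $\B X=X\times[0,\infty)$, where $(x,r)\sqsubseteq(y,s)$ if $d(x,y)+s\leq r$. We use the following facts from \cite{KW,GN}.
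\begin{itemize}\setlength{\itemsep}{-2pt}
\item $X$ is Yoneda complete if and only if $\B X$ is a dcpo. The join of a directed family $(x_i,r_i)$ is then $(x,\inf r_i)$, where $x$ is the Yoneda limit of the $x_i$.
\item A non-expansive map between Yoneda complete spaces is a morphism if and only if the induced map of formal balls is Scott continuous.
\item $X$ is continuous if and only if $\B X$ is a continuous dcpo. There is then a map $w:X\times X\to[0,\infty]$ such that $(a,r)\ll(x,s)\iff w(a,x)+s<r$.
\end{itemize}

\begin{defn} A \emph{metric domain} is a continuous metric space with a least element $\bot$. An \emph{approximant} of a point $x$ is a formal ball $(a,\ep)\ll(x,0)$. \end{defn}

In a metric domain we have $d\leq w$, $w(\bot,x)=0$ and $w(a,y)\leq w(a,x)+d(x,y)$. Each $r\om w(a,-)$ is a Scott weight. Since $(x,0)$ is the join of its approximants,
\begin{equation}\label{dw} d(x,y)=\sup_a\big(d(a,y)\om w(a,x)\big).\end{equation}
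The \emph{Lawson topology} of $X$ is generated by the sets $\{x\mid w(a,x)<r\}$ and $\{x\mid d(a,x)>r\}$. By \eqref{dw}, $d$ is lower semicontinuous on $X\times X$. As $(a,\ep)$ runs through the approximants of $x$, the centre $a$ converges to $x$ and $\ep$ tends to $0$. Thus, if $X$ is Lawson compact, a finite system of upper bounds on distances that can be solved with arbitrarily good approximants and errors can be solved exactly, by taking a convergent subnet of solutions. We call this \emph{passing to the limit}.

For Yoneda complete $X$ and $Y$, let $\hom(X,Y)$ be the set of morphisms with the pointwise order, and let $[X,Y]$ be this set with the supremum metric. The space $[X,Y]$ is Yoneda complete, with pointwise limits \cite[Section 14]{Zhang}. As in \cite{CH}, put
\[\rho(f,g)=\inf\{u\mid d(f(x),g(x'))\leq\max\{u,d(x,x')\}\text{ for all }x,x'\in X\}.\]
If $\rho$ satisfies the triangle inequality, we write $Y^X$ for $(\hom(X,Y),\rho)$.

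Yoneda limits in $Y^X$ exist and are pointwise. Indeed, a forward Cauchy net $f_i$ in $Y^X$ is forward Cauchy in $[X,Y]$, so it has a pointwise limit $f$. Taking limits in the definition of $\rho$ gives $\rho(f_i,f)\to0$ and $\rho(f,g)\leq\liminf\rho(f_i,g)$, so $f$ is the Yoneda limit in $Y^X$.

Products carry the maximum metric, and Yoneda continuity on a product can be checked in each variable separately \cite[Section 14]{Zhang}. So $Y^X$ is the exponential in the category of Yoneda complete spaces. Conversely, testing with spaces of one and two points shows that an exponential in that category must be $Y^X$.

\begin{defn} A class $\CC$ of metric domains is \emph{cartesian closed} if it is closed under finite products and, for all $X,Y\in\CC$, the exponential $Y^X$ exists and belongs to $\CC$. \end{defn}

\section{Bitensored FS-domains}

\begin{defn} A \emph{tensor} $x\om u$ and a \emph{cotensor} $x\op u$ in a metric space are points such that, for all $y$,
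\[d(x\om u,y)=d(x,y)\om u,\qquad d(y,x\op u)=d(y,x)\om u.\]
A space is \emph{bitensored} if both exist for all $x$ and all finite $u$. \end{defn}

In a metric domain we put $x\om\infty=\bot$.

\begin{lem}\label{dcpo} Let $X,Y$ be metric domains, where $Y$ has tensors. If $[X,Y]$ or $Y^X$ is a metric domain, then $\hom(X,Y)$ is a continuous dcpo with pointwise directed joins. \end{lem}
\begin{proof} Directed joins are Yoneda limits, hence pointwise. For an approximant $(g,\ep)$ of $f$, consider the morphism $g_\ep(x)=g(x)\om\ep$. If $f$ is below a directed join $\bv f_k$, then $(g,\ep)\sqsubseteq(f_k,0)$ for some $k$, so $g_\ep\leq f_k$. Hence $g_\ep\ll f$. The maps $g_\ep$ form a directed set, and its join is $f$ because Yoneda limits are pointwise. \end{proof}

In particular, $Y$ itself is a continuous dcpo, and the points $a\om\ep$, for approximants $(a,\ep)$ of $y$, are cofinal among the points way below $y$. Since $(a,\ep+u)\ll(y,u)\sqsubseteq(y\om u,0)$, it follows that
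\begin{equation}\label{wb} b\ll y\Longrightarrow b\om u\ll y\om u,\qquad w(a,y)=\inf\{r\mid a\om r\ll y\}.\end{equation}
So the Lawson topology of $Y$ is that of its underlying dcpo.

The next proposition adds continuity to the description of tensored spaces by actions in \cite[Section 1]{GH}.

\begin{prop}\label{action} A bitensored metric domain is the same as a pointed continuous dcpo with monotone maps $(-)\om u$, having Scott continuous right adjoints $(-)\op u$, such that
\[x\om0=x,\qquad (x\om u)\om v=x\om(u+v),\qquad x=\bv_{u>0}x\om u.\]
The metric is $d(x,y)=\inf\{u\mid x\om u\leq y\}$. A map $f$ between Yoneda complete spaces with tensors is a morphism if and only if it is Scott continuous and $f(x)\om u\leq f(x\om u)$ for all $x,u$. \end{prop}
\begin{proof} In a continuous dcpo, a right adjoint is Scott continuous exactly when its left adjoint preserves $\ll$. So a bitensored metric domain has the stated structure, by \eqref{wb}.

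Conversely, the three laws show that $d$ is a metric with $x\to_uy\iff x\om u\leq y$, and with the given tensors and cotensors. A directed family $(x_i,r_i)$ of formal balls has the join $(x,r)$, where
\begin{equation}\label{join} r=\inf r_i,\qquad x=\bv x_i\om(r_i-r).\end{equation}
Suppose $a\ll y$ and $(y,s)\sqsubseteq(x,r)$. Then $a\om(s-r)\ll x$, so $(a,s+\ep)\sqsubseteq(x_i,r_i)$ eventually, for every $\ep>0$. Hence $(y,s)$ is the directed join of the balls $(a,s+\ep)$, each of which is way below it, and $\B X$ is continuous.

A monotone map $f$ is non-expansive exactly when $f(x)\om u\leq f(x\om u)$ always holds. If $f$ is also Scott continuous, then in \eqref{join} we have $f(x_i\om(r_i-r))\leq f(x_j)$ for $j\geq i$. This gives $f(x)=\bv f(x_j)\om(r_j-r)$, so $f$ is a morphism. The converse is clear. \end{proof}

A self-map $\delta$ of an ordered set is \emph{finitely separated} \cite{Jung90} if there is a finite set $M$ such that for each $x$ some $m\in M$ satisfies $\delta(x)\leq m\leq x$. A dcpo whose identity is a directed join of finitely separated Scott continuous maps is continuous.

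\begin{defn} A \emph{bitensored FS-domain} is a bitensored metric domain whose identity is a directed join of finitely separated morphisms. The class of these spaces is denoted by $\BFS$. \end{defn}

Every such space is a quantitative FS-domain in the sense of \cite{CY}, for the product t-norm.

\begin{thm}\label{ccc} The class $\BFS$ is cartesian closed. It is also closed under $[-,-]$ and under retracts. \end{thm}
\begin{proof} Finite products are treated componentwise. Let $X,Y\in\BFS$, and let $\delta_X,\delta_Y$ be finitely separated morphisms, with separating sets $M_X,M_Y$.

We first repeat Jung's argument. Call $f,g\in\hom(X,Y)$ equivalent if $m'\leq f(m)\iff m'\leq g(m)$ for all $m\in M_X$ and $m'\in M_Y$. There are finitely many classes, and equivalent maps satisfy $\delta_Yf\delta_X\leq g$. Hence $\Delta(f)=\delta_Y^2f\delta_X^2$ is finitely separated by the maps $\delta_Yg\delta_X$, where $g$ runs through representatives. The maps $\Delta$ are Scott continuous and have the identity as their directed join. So $\hom(X,Y)$ is a pointed continuous dcpo. Define
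\[(f\om u)(x)=f(x\op u)\om u,\qquad (g\op u)(x)=g(x\om u)\op u.\]
Each of $f\om u\leq g$ and $f\leq g\op u$ is equivalent to
\begin{equation}\label{rho} f(x)\om u\leq g(x\om u)\quad\text{for all }x.\end{equation}
Condition \eqref{rho} follows from $\rho(f,g)\leq u$ on taking $x'=x\om u$. Conversely, if $t=\max\{u,d(x,x')\}$ is finite, then \eqref{rho} gives $f(x)\om t\leq g(x\om t)\leq g(x')$. So \eqref{rho} says that $\rho(f,g)\leq u$.

These operations satisfy the conditions of Proposition \ref{action}; for the third law, note that $f(x)\om u\leq(f\om u)(x)\leq f(x)$. Thus $Y^X$ exists and is a bitensored metric domain. The same holds for $[X,Y]$, with the pointwise operations. Each $\Delta$ is non-expansive for both metrics, so both spaces lie in $\BFS$.

Finally, let $p:X\to Y$ be a retraction with section $e$, where $X\in\BFS$. Then $Y$ is a metric domain \cite[Proposition 7.1]{GN}, with tensors $p(e(y)\om u)$ and cotensors $p(e(y)\op u)$. The maps $p\delta_Xe$ are finitely separated by $p(M_X)$. \end{proof}

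\begin{exmp} A pointed FS-domain of Jung, with distances $0$ and $\infty$, lies in $\BFS$; here $x\om u=x\op u=x$. One example is the two-element chain $\mathbf 2$.

Every power of $([0,\infty],d_R)$ lies in $\BFS$: apply $x\mapsto\min\{x\om\frac1n,n\}$ in finitely many coordinates, and send the others to $0$. The injective $T_0$ approach spaces are the retracts of these powers, with their Scott distances \cite[Section 5]{LZ}. So they form a full subcategory of $\BFS$. \end{exmp}

\begin{exmp}[The space $\bH$] Let $Q$ be the poset $\{0,\alpha_1,\alpha_2,\gamma_1,\gamma_2,1\}$ generated by $0<\alpha_i<\gamma_j<1$. No element of $Q$ is above both $\alpha_i$ and below both $\gamma_j$. Let $\bH$ consist of the antitone, right continuous maps $y:[0,\infty)\to Q$, ordered pointwise, with
\[(y\om u)(s)=y(s+u),\qquad (y\op u)(s)=\begin{cases}y(s-u),&s\geq u,\\ 1,&s<u.\end{cases}\]
Let $\delta_n(y)(s)$ be $y(s+1/n)$ for $s<n$, and $0$ otherwise. The morphism $\delta_n$ is separated by the finitely many members of $\bH$ that are constant on each $[k/n,(k+1)/n)$ and vanish on $[n,\infty)$. So $\bH\in\BFS$. \end{exmp}

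\begin{exmp}[The space $\bK$] Let $\bK$ be the disjoint union of a chain $\{e_t\mid 0\leq t\leq1\}$ and the square $[0,1]^2$, with their usual orders and with $e_t\leq(p,q)\iff t\leq\max\{p,q\}$. Let $\om u$ and $\op u$ subtract and add $u$ in each coordinate, truncating at $0$ and $1$. The morphisms $(-)\om\frac1n$ are separated by finite grids, so $\bK\in\BFS$. \end{exmp}

\section{Maximality of bitensored FS-domains}

\begin{thm}\label{main} Every cartesian closed class of metric domains that contains $\mathbf 2$, $\bH$ and $\bK$ is contained in $\BFS$. Hence $\BFS$ is a maximal cartesian closed class of metric domains. \end{thm}

Throughout this section, $\CC$ is such a class. We show in turn that its members are Lawson compact, that they are bitensored, and that they are FS-domains.

For a metric domain $X$, the formula $f(x,s)=f(x)(s)$ identifies morphisms $X\to\bH$ with Scott continuous maps $\B X\to Q$; this follows from \eqref{join}. Under this identification,
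\begin{equation}\label{rhoH} \rho(f,g)\leq u\iff f(x,r)\leq g(y,s)\text{ whenever }r\geq s+\max\{u,d(x,y)\}.\end{equation}
We use two kinds of such maps.
\begin{itemize}\setlength{\itemsep}{-2pt}
\item For Scott open $U_1,U_2\subseteq\B X$, the map $\st(U_1,U_2)$ is $1$ on $U_1\cap U_2$, is $\alpha_i$ on the rest of $U_i$, and is $0$ elsewhere.
\item For Scott closed $C_1,C_2\subseteq\B X$, the map $\cs(C_1,C_2)$ is $0$ on $C_1\cap C_2$, is $\gamma_j$ on the rest of $C_j$, and is $1$ elsewhere.
\end{itemize}
Given an ultrafilter $\fU$, ``almost all $m$'' means all $m$ in some member of $\fU$.

\begin{lem}\label{compact} Every $X\in\CC$ is Lawson compact. \end{lem}
\begin{proof} Let $\fU$ be an ultrafilter on $X$. Let $L$ consist of the formal balls $\beta$ for which there is $\beta'\gg\beta$ with $\beta'\sqsubseteq(m,0)$ for almost all $m$. It contains $(\bot,r)$ for all $r>0$. If $L$ is directed, then its join has the form $(z,0)$, and $\fU$ converges to $z$. Indeed, a ball way below $(z,0)$ is way below almost all $(m,0)$, and a ball below almost all $(m,0)$ is below $(z,0)$.

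Suppose that $\beta_1,\beta_2\in L$, with witnesses $\beta_1',\beta_2'$, have no upper bound in $L$. Put $U_i=\Ua\beta_i$, $U=U_1\cap U_2$ and $f=\st(U_1,U_2)$. By interpolation, no member of $U$ is below almost all $(m,0)$. For finite $F\subseteq U$, let $f^j_F$ be $\gamma_j$ on $U\setminus\Ua F$, and equal to $f$ elsewhere. For $j=1,2$, these Scott continuous maps have $f$ as their directed join.

By Lemma \ref{dcpo}, there is $g\ll f$ with $g(\beta_i')\geq\alpha_i$ for $i=1,2$. Then $g\leq f_F^1$ and $g\leq f_F^2$ for some $F$. For almost all $m$, the ball $(m,0)$ is above $\beta_1',\beta_2'$ and outside $\Ua F$. So $\alpha_1,\alpha_2\leq g(m,0)\leq\gamma_1,\gamma_2$, which is impossible. \end{proof}

For a Scott open set $U\subseteq\B X$, put
\[U^u=\{(y,s)\mid r\geq s+\max\{u,d(x,y)\}\text{ for some }(x,r)\in U\}.\]
This set is Scott open. Indeed, if $(x,r)$ witnesses $(y,s)\in U^u$, take $(a,r')\in U$ way below $(x,r)$. The conditions $w(a,y')+s'<r'$ and $s'+u<r'$ on $(y',s')$ define a neighbourhood of $(y,s)$ inside $U^u$. The following facts come directly from the definitions and \eqref{rhoH}.
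\begin{enumerate}[label={\rm(R\arabic*)}]\setlength{\itemsep}{-2pt}
\item $\st(U_1,U_2)\to_u\st(V_1,V_2)$ if $U_1^u\subseteq V_1$ and $U_2^u\subseteq V_2$. The converse holds when $U_2=V_2=\emptyset$.
\item $\st(U_1,U_2)\to_u\cs(C_1,C_2)$ if and only if $(U_1\cap U_2)^u$ misses $C_1\cup C_2$ and $(U_1\cup U_2)^u$ misses $C_1\cap C_2$.
\item If $U=\Ua(a,r)$ and $(y,s)\in U^u$, then $s+\max\{u,d(a,y)\}<r$.
\end{enumerate}

\begin{lem}\label{mid} If $x\to_{u+v}z$ in $X\in\CC$, then $x\to_uy\to_vz$ for some $y$. \end{lem}
\begin{proof} Let $(a,\ep)$ be an approximant of $x$, and let $U=\Ua(a,u+v+\ep)$. Then $(x,u+v)\in U$, so $(z,0)\in U^{u+v}$. By (R1) and the triangle inequality in $\bH^X$, we have $U^{u+v}\subseteq(U^u)^v$. So there is $(y,s)\in U^u$ with $s\geq\max\{v,d(y,z)\}$. By (R3), $d(y,z)<v+\ep$ and $d(a,y)<u+\ep$. Now pass to the limit. \end{proof}

The next lemma is obtained by applying Lemma \ref{mid} in a function space.

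\begin{lem}\label{either} Suppose that $x_1,x_2\to_uy\to_vz_1,z_2$ in $W\in\CC$. Then at least one of the following holds:
\begin{enumerate}[label={\rm(\alph*)}]\setlength{\itemsep}{-2pt}
\item $x_1,x_2$ have an upper bound $x$ with $x\to_{u+v}z_j$ for some $j$;
\item $z_1,z_2$ have a lower bound $z$ with $x_i\to_{u+v}z$ for some $i$.
\end{enumerate}\end{lem}
\begin{proof} Put $t=u+v$, and take approximants $(a_i,\ep_i)$ of $x_i$. Let $U_i=\Ua(a_i,t+\ep_i)$, $C_j=\da(z_j,0)$, $f=\st(U_1,U_2)$ and $g=\cs(C_1,C_2)$. If $f\to_tg$, then $f\to_uh\to_vg$ for some $h\in\bH^W$. For all $i,j$ this would give
\[\alpha_i\leq f(x_i,t)\leq h(y,v)\leq g(z_j,0)\leq\gamma_j,\]
which is impossible. So one of the two conditions in (R2) fails.

If the first fails, there are $(x,r)\in U_1\cap U_2$ and $(z,s)\in C_j$ with $r\geq s+\max\{t,d(x,z)\}$. Then $d(a_i,x)<\ep_i$ for both $i$, and $d(x,z_j)<t+\ep_1$.

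If the second fails, there is $(z,s)\in U_i^t\cap C_1\cap C_2$. By (R3), $d(z,z_j)\leq s<\ep_i$ for both $j$, and $d(a_i,z)<t+\ep_i$.

One of these cases, with a fixed index, occurs for cofinally many pairs of approximants. Passing to the limit gives (a) or (b). \end{proof}

\begin{lem}\label{dich} For $X\in\CC$ and $u,v>0$, at least one of the following holds:
\begin{enumerate}[label={\rm(\roman*)}]\setlength{\itemsep}{-2pt}
\item whenever $p_1,p_2\to_uy$, the points $p_1,p_2$ have an upper bound $p$ with $p\to_{u+v}y$;
\item whenever $q_1,q_2\to_{u+v}z$, there is $z'$ with $q_1,q_2\to_uz'\to_vz$.
\end{enumerate}\end{lem}
\begin{proof} Suppose that $q_1,q_2,z$ violate (ii). Let $C=\da(z,0)$ and, for approximants $(a_i,\ep_i)$ of $q_i$, let $U_i=\Ua(a_i,u+v+\ep_i)$. If $(U_1^u\cap U_2^u)^v$ meets $C$, then there is $(z',r)\in U_1^u\cap U_2^u$ with $r\geq\max\{v,d(z',z)\}$. By (R3), $d(a_i,z')<u+\ep_i$ and $d(z',z)<v+\ep_i$. This cannot happen for all approximants, for in the limit we would obtain a point as in (ii). Fix approximants for which it does not happen, and put
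\[f=\st(U_1,U_2),\quad h=\st(U_1^u,U_2^u),\quad h_1=\cs(C,\emptyset),\quad h_2=\cs(\emptyset,C).\]
By (R1) and (R2), $f\to_uh\to_vh_1,h_2$ in $\bH^X$. No lower bound $h'$ of $h_1,h_2$ satisfies $f\to_{u+v}h'$, since that would give $\alpha_i\leq f(q_i,u+v)\leq h'(z,0)\leq\gamma_j$ for all $i,j$.

Now let $p_1,p_2\to_uy$. In $X\times\bH^X$ we have
\[(p_1,f),(p_2,f)\to_u(y,h)\to_v(y,h_1),(y,h_2).\]
Alternative (b) of Lemma \ref{either} has just been excluded. So (a) holds, and its first coordinate gives (i). \end{proof}

\begin{prop}\label{bitensored} Every $X\in\CC$ is bitensored. \end{prop}
\begin{proof} \textbf{Cotensors}. We show that $\{x\mid x\to_ty\}$ is directed. Let $p_1,p_2\to_ty$. By compactness, there is a least $t_0\in[0,t]$ such that $p_1,p_2\to_{t_0}y'\to_{t-t_0}y$ for some $y'$. If $t_0=0$, then $y'$ is the required upper bound.

Otherwise, let $0<v<t_0$ and $u=t_0-v$. By minimality of $t_0$, the points $p_1,p_2,y'$ violate (ii) of Lemma \ref{dich}, so (i) holds. Choose $p_i'$ with $p_i\to_vp_i'\to_uy'$. By (i), there is an upper bound $p$ of $p_1',p_2'$ with $p\to_{t_0}y'$. Thus $p_1,p_2\to_vp\to_ty$. Letting $v$ tend to $0$ and passing to the limit, we obtain the required upper bound.

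The Yoneda limit of this directed set is its largest element; call it $y\op t$. By Lemma \ref{mid}, $x\to_{v+t}y\iff x\to_vy\op t$. So it is a cotensor.

\textbf{Tensors}. We show that $\{z\mid x\to_tz\}$ is filtered. Let $x\to_tz_1,z_2$. Put $C_j=\da(z_j,0)$ and $g=\cs(C_1,C_2)$, and let $U=\Ua(a,t+\ep)$ for an approximant $(a,\ep)$ of $x$. The cotensor $g\op t$ exists in $\bH^X$, by the first part.

Suppose that $U^t$ misses $C_1\cap C_2$. By (R2), both $\st(U,\emptyset)$ and $\st(\emptyset,U)$ are below $g\op t$. Then $\alpha_i\leq(g\op t)(x,t)\leq g(z_j,0)\leq\gamma_j$ for all $i,j$, which is impossible. So there is $(z,s)\in U^t\cap C_1\cap C_2$, and (R3) gives $d(z,z_j)<\ep$ and $d(a,z)<t+\ep$. In the limit we obtain a lower bound $z$ of $z_1,z_2$ with $x\to_tz$.

A filtered closed set in the compact space $X$ has a least element. By Lemma \ref{mid} again, this element is the tensor $x\om t$. \end{proof}

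To obtain finite separation we need some ways of constructing morphisms. In a bitensored metric domain, put
\[\tau x=x\op\infty=\bv_u x\op u.\]
Then $\tau$ is Scott continuous, $\tau(x\om u)=\tau x=(\tau x)\op u$, and $k(\tau x)\leq\tau k(x)$ for every morphism $k$. The domain is called \emph{connected} if $\tau\bot$ is its greatest element. Equivalently, $d(a,\bot)<\infty$ whenever $a$ is way below some point.

By Proposition \ref{action}, the maps $x\mapsto c\om w(a,x)$ and $x\mapsto c\op\phi(x)$ are morphisms, for every point $c$ and every Scott weight $\phi$.

Call a Scott open set $O$ \emph{stable} if $x\in O$ implies $x\om u\in O$. The complement of $\da\tau z$ is an example. Suppose that $O$ is stable, that $k'$ is a morphism, and that $k\leq k'$ is a morphism on the complement of $O$. Then the map equal to $k'$ on $O$ and to $k$ elsewhere is a morphism. We refer to this as \emph{gluing}.

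\begin{lem}\label{descent} Let $X\in\CC$. If $a\ll x$ in $X$, then there is $R$ such that $a\om R\leq x\om u$ for all $u$. \end{lem}
\begin{proof} The set $O=\{y\mid w(a,y)<\infty\}$ is stable. Define morphisms $f,f_R^1,f_R^2:X\to\bK$ to be $e_1$ outside $O$ and, on $O$, to be
\[(1,1),\qquad(1,\phi_R(y)),\qquad(\phi_R(y),1)\]
respectively, where $\phi_R(y)=\min\{1,(R+1)\om w(a,y)\}$. Then $f=\bv_Rf_R^1=\bv_Rf_R^2$.

Choose $g\ll f$ such that $g(x)$ lies in the square and $g(\bot)\geq e_{1/2}$. Then $g\leq f_R^1$ and $g\leq f_R^2$ for some $R$. The point $x\om u$ lies in $O$, and $g(x\om u)\geq g(x)\om u$ lies in the square. If $w(a,x\om u)\geq R+1$, this forces $g(x\om u)=(0,0)$, which is not above $e_{1/2}$. Hence $d(a,x\om u)<R+1$ for all $u$. \end{proof}

\begin{prop}\label{fs} Let $X$ be a bitensored metric domain such that $X$ and $\hom(X,X)$ are Lawson compact continuous dcpos. If $X\in\CC$, or if $X$ is connected, then every $\delta\ll\id$ in $\hom(X,X)$ is finitely separated. \end{prop}
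\begin{proof} The morphisms $a\om w(b,-)$, for $a\ll b$, have $\id$ as their least upper bound. So the Lawson closed sets $\ua(a\om w(b,-))$ have their intersection inside the open set $\Ua\delta$, and finitely many of them already do. Since $a\leq h(b)$ implies $a\om w(b,-)\leq h$, we obtain finitely many pairs $a_i\ll b_i$ such that, for every morphism $h$,
\begin{equation}\label{pairs} a_i\leq h(b_i)\text{ for all }i\ \Longrightarrow\ \delta\leq h.\end{equation}
Choose $b_i'$ with $a_i\ll b_i'\ll b_i$.

Let $\fU$ be an ultrafilter on $X$, with Lawson limit $z$. We shall find $c$ such that $\delta(m)\leq c\leq m$ for almost all $m$. This suffices, for then finitely many of the sets $\{m\mid\delta(m)\leq c\leq m\}$ cover $X$. We proceed in three steps.

\textbf{Step 1}. If $b\leq\tau m$ for almost all $m$, then $b\leq\tau z$. This is trivial if $X$ is connected. Otherwise, let $a\ll b'\ll b$, and take $R$ from Lemma \ref{descent} for $a\ll b'$. If $b\leq\tau m$, then $b'\om u\leq m$ for some $u$, so $a\om R\leq m$. Hence $a\om R\leq z$ and $a\leq\tau z$.

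\textbf{Step 2}. There are a morphism $\delta'\leq\id$ and a point $c\ll z$ such that $\delta'(z)\leq c$ and $a_i\ll\delta'(b_i')$ for all $i$.

For $c\ll z$, define $p(x)=x$ and $p_c(x)=c\op d(x,z)$ on $\da\tau z$, and let both maps be $\tau z$ elsewhere. They are morphisms by gluing, and $p\leq\bv_cp_c$. Choose $\theta\ll p$ with $a_i\ll\theta(b_i')$ whenever $b_i'\leq\tau z$. Then $\theta\leq p_c$ for some $c\ll z$, so $\theta(z)\leq c$. Let $\delta'$ be $\theta$ on $\da\tau z$ and the identity elsewhere.

\textbf{Step 3}. Consider the space $Z=X^{\mathbf 2}=\{(x,y)\mid x\leq y\}$, with the maximum metric, and its stable open set $O=\{(x,y)\mid c\ll\tau y\}$. For $A\in\fU$, let $D_A$ be the Scott closure of $\bigcup_{m\in A}\da\tau m$. This set is closed under $\op u$, so its complement is stable. Define $f,k_A:Z\to X$ to be $\bot$ outside $O$ and, on $O$, by
\[f(x,y)=\delta'(x),\qquad k_A(x,y)=\begin{cases}c\op\sigma(x,A),&x\in D_A,\\ \tau y,&x\notin D_A.\end{cases}\]
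These are morphisms by gluing, since $\tau c\leq\tau y$ on $O$. The maps $k_A$ increase as $A$ shrinks.

We claim that $f\leq\bv_Ak_A$. Let $(x,y)\in O$. If $x\notin D_A$ for some $A$, then $k_A(x,y)=\tau y\geq\delta'(x)$. Otherwise, every $b\ll x$ is below $\tau m$ for almost all $m$. So $x\leq\tau z$ by Step 1, whence $x\leq z\op d(x,z)$ and $\delta'(x)\leq c\op d(x,z)$. It remains to see that $d(x,z)\leq\sup_A\sigma(x,A)$. If $r<d(a,z)$, then $A=\{m\mid d(a,m)>r\}$ belongs to $\fU$, and the Scott weight $r\om w(a,-)$ vanishes on $A$. So $r\om w(a,x)\leq\sigma(x,A)$, and the claim follows from \eqref{dw}.

Choose $z_0$ with $c\ll z_0\ll z$ such that $b_i'\leq\tau z_0$ whenever $b_i\leq\tau z$. If $X\in\CC$, then $\hom(Z,X)$ is continuous. So there are a morphism $\theta\ll f$ and $A\in\fU$ such that
\[\theta\leq f,\qquad\theta\leq k_A,\qquad a_i\leq\theta(b_i',\tau z_0)\ \text{ whenever }b_i\leq\tau z.\]
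If $X$ is connected, then $f$ and $k_A$ do not depend on $y$, and the continuity of $\hom(X,X)$ provides a morphism $\theta$ with these three properties.

Almost all $m$ lie in $A$, are above $z_0$ and, by Step 1, satisfy $b_i\leq\tau m\Rightarrow b_i\leq\tau z$ for all $i$. For such an $m$, let $h(x)=\theta(x,\tau m)$ on $\da\tau m$, and $h(x)=x$ elsewhere. Since $\theta(x,\tau m)\leq x$, the map $h$ is a morphism by gluing. It satisfies $a_i\leq h(b_i)$ for all $i$. So \eqref{pairs} gives
\[\delta(m)\leq h(m)\leq k_A(m,\tau m)\leq c\leq m.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Let $X\in\CC$. By Lemma \ref{compact} and Proposition \ref{bitensored}, both $X$ and $X^X$ are Lawson compact bitensored metric domains. So their underlying dcpos are Lawson compact and continuous. The identity of $X$ is the directed join of the morphisms $\delta\ll\id$, and these are finitely separated by Proposition \ref{fs}. Thus $X\in\BFS$. Maximality now follows from Theorem \ref{ccc}. \end{proof}

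\begin{rem} There is no largest cartesian closed class of metric domains, because Jung's L-domains form a cartesian closed class that is not contained in $\BFS$. We do not determine all the maximal classes. Note also that our cartesian closed classes use the exponentials of the category of Yoneda complete spaces. We make no claim about full subcategories with other exponentials. \end{rem}

\section{Function spaces of connected metric domains}

The space $\bH$ and the injective $T_0$ approach spaces are connected, and so is every bitensored metric domain with finite distances. For connected spaces, finite separation can be recognized from the space alone.

\begin{thm}\label{smyth} A connected bitensored metric domain $X$ is an FS-domain if and only if every space obtained from $X$ by iterating $[-,-]$ is continuous. Hence the connected members of $\BFS$ form the largest class of connected bitensored metric domains that is closed under $[-,-]$. \end{thm}
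\begin{proof} Tensors, cotensors and $\tau$ are computed pointwise in $[-,-]$. So every iterated function space of $X$ that is continuous is a connected bitensored metric domain. Necessity is contained in Theorem \ref{ccc}. For sufficiency, by Proposition \ref{fs}, it is enough to show that every iterated function space $W$, including $X$ itself, is Lawson compact.

Let $E_n$ be the ordered set of maps $W^n\to W$ that are morphisms in each variable. It is the underlying order of $[W,[W,\dots,[W,W]\dots]]$, so it is a continuous dcpo. Suppose that $W$ is not Lawson compact. We show in three steps that $W$ is a complete lattice. This is a contradiction, since continuous lattices are Lawson compact.

\textbf{Step 1}. Let $\fU$ be an ultrafilter on $W$ without a limit. Let $L$ be the set of points way below some point that is below almost all $m$. As in Lemma \ref{compact}, some $z_1,z_2\in L$ have no upper bound in $L$. Choose $p_i\ll q_i$ and $\eta>0$ such that $z_i\ll p_i\om2\eta$ and $q_i\leq m$ for almost all $m$. Define Scott weights
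\[\lambda(x)=\eta\om\max\{w(p_1,x),w(p_2,x)\},\qquad\lambda_F(x)=\max_{y\in F}\big(\lambda(y)\om w(y,x)\big),\]
where $F\subseteq W$ is finite and nonempty. Then $\lambda$ is the directed join of the $\lambda_F$.

If $\lambda(y)>0$, then $z_1,z_2\ll y\om\eta$. So $y\om\eta$ is not below almost all $m$; that is, $d(y,m)>\eta$ for almost all $m$. Hence, for each $F$, we have $\lambda_F(m)=0$ for almost all $m$.

\textbf{Step 2}. Any two points $c_1,c_2\in W$ have a meet. We show that the points way below a common lower bound of $c_1,c_2$ form a directed set; its join is then the meet. By interpolation, it suffices to treat the following situation. We are given $l_i'\ll l_i\leq c_1,c_2$ with $l_i\om R=\bot$ for $i=1,2$, and we must find a point above $l_1',l_2'$ and below $c_1,c_2$.

Choose $n$ with $n\eta\geq2R$. On $W^n$, put
\[\phi_i=\sum_kw(p_i,x_k),\qquad\psi=\sum_k\lambda(x_k),\qquad\psi_F=\sum_k\lambda_F(x_k).\]
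Write $\lceil y\rceil_r=(y\om r)\op r$. This operation is monotone in $y$ and $r$, and $\lceil y\rceil_0=y$. It satisfies $\lceil y\rceil_r\om u\leq\lceil y\om u\rceil_{r\om u}$, and it preserves directed joins in both variables. Therefore the maps
\[f_i=\lceil l_i\om\phi_i\rceil_\psi,\qquad\lceil c_j\rceil_\psi,\qquad\lceil c_j\rceil_{\psi_F}\]
belong to $E_n$.

Since $\phi_1+\phi_2+\psi\geq n\eta$, at each point of $W^n$ we have $\phi_i+\psi\geq R$ for some $i$. At that point $f_i=\bot\op\psi$, which is below both $f_1$ and $f_2$. So $f_1$ and $f_2$ are comparable at every point, and their pointwise maximum $f$ belongs to $E_n$. Moreover,
\[l_i\leq f(q_i,\dots,q_i),\qquad f\leq\lceil c_j\rceil_\psi=\bv_F\lceil c_j\rceil_{\psi_F}.\]
Choose $g\ll f$ with $l_i'\leq g(q_i,\dots,q_i)$ for $i=1,2$. For some $F$ we have $g\leq\lceil c_j\rceil_{\psi_F}$ for $j=1,2$. By Step 1, almost all $m$ satisfy $l_1',l_2'\leq g(m,\dots,m)\leq c_1,c_2$.

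\textbf{Step 3}. Every subset of $W$ has a meet. Otherwise, let $\kappa$ be the least cardinality of a subset without a meet. It is infinite, by Step 2 and the existence of a greatest element. Taking partial meets gives a decreasing chain $(c_j)_{j<\kappa}$ without a meet.

We claim that for every $\delta\ll\id$ in $E_1$ and every $\ep>0$, some $\delta(c_j)\om\ep$ is a lower bound of the chain. If not, choose $j^*$ for each $j$ such that $\delta(c_j)\om\ep\not\leq c_{j^*}$, and put
\[k_j(a)=c_{j^*}\op(d(a,c_j)+\ep).\]
Let $d(a,\bot)<\infty$. The numbers $d(a,c_j)$ are nondecreasing and bounded, so $a\leq k_j(a)$ for all sufficiently large $j<\kappa$. Hence the meet
\[h_i^0(a)=a\wedge\bigwedge_{j\geq i}k_j(a)\]
involves fewer than $\kappa$ relevant terms, and it exists. It is monotone in $a$, it satisfies $h_i^0(a)\om u\leq h_i^0(a\om u)$, and it equals $a$ for large $i$. By \eqref{wb}, the maps $h_i(x)=\bv_{a\ll x}h_i^0(a)$ are morphisms, and $\id$ is their directed join. So $\delta\leq h_i$ for some $i$. Then $\delta(c_i)\leq c_{i^*}\op\ep$, contrary to the choice of $i^*$. This proves the claim.

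Now let $l_1,l_2$ be lower bounds of the chain, and let $l_i'\ll l_i$. Choose $\delta$ and $\ep$ with $l_i'\ll\delta(l_i)\om\ep$ for $i=1,2$. By the claim, $l_1'$ and $l_2'$ are way below a single lower bound of the chain. So the points way below lower bounds form a directed set. Its join is a meet of the chain, a contradiction. \end{proof}

\begin{exmp} Connectedness cannot be omitted from Theorem \ref{smyth}. Let $X,Y$ be bitensored metric domains, where $Y$ is a complete lattice. Joins in $\hom(X,Y)$ are pointwise. Each $f$ is the join of the morphisms $b\om w(a,-)$ with $b\ll f(a)$, and these are way below $f$. By Proposition \ref{action}, $[X,Y]$ is again a bitensored metric domain and a complete lattice.

So all iterated function spaces of $([0,\infty],d_L)$, where $d_L(x,y)=y\om x$, are continuous. But this space is not an FS-domain, as noted in \cite{CY}. The difference between $d_L$ and $d_R$, which obstructs the metric version of Scott's theorem in \cite{LZ}, thus appears here too. \end{exmp}

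\section{The $c$-Scott topology and the generalized Scott topology}

A subset $A$ of a metric space is closed in the \emph{$c$-Scott topology} if $\sigma(x,A)=0$ implies $x\in A$ \cite{LZ}. A subset $U$ is \emph{generalized Scott open} \cite{BvBR} if, for every forward Cauchy net $x_i$ with a Yoneda limit in $U$, there is $\ep>0$ such that eventually $\{y\mid d(x_i,y)<\ep\}\subseteq U$. The two topologies agree on metric domains, and Li and Zhang \cite[Section 3]{LZ} asked whether they always agree.

\begin{prop} There is a countable Yoneda complete metric space whose generalized Scott topology is strictly finer than its $c$-Scott topology. \end{prop}
\begin{proof} Let $P$ be the dcpo with elements $x_{n,m}$, $x_n$ and $x_\infty$, for $n,m\geq1$, whose order is generated by
\[x_{n,m}<x_{n,m+1}<x_n<x_{n+1}<x_\infty.\]
Let $A=\{a_{n,k}\mid n,k\geq1\}$ and $X=P\cup A$. Put $d(x,y)=0$ if $x=y$ or if $x\leq y$ in $P$. Put $d(x_{n,m},a_{n,k})=1/n$ if $m\leq k$. Let all other distances be $\infty$.

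A forward Cauchy net is either eventually constant or eventually monotone in $P$. If it is not eventually constant, its distance to each point of $A$ is eventually $\infty$, so the join of a monotone tail is its Yoneda limit. Thus $X$ is Yoneda complete.

A net with a Yoneda limit in $P$ eventually lies either in one column $\{x_{n,m}\mid m\geq1\}$ or in $\{x_1,x_2,\dots,x_\infty\}$. In the first case its open balls of radius $1/n$ eventually lie in $P$. In the second case those of radius $1$ do. So $A$ is closed in the generalized Scott topology.

If a Scott weight $\phi$ vanishes on $A$, then $\phi(x_{n,m})\leq1/n$ for all $m$. Hence $\phi(x_n)\leq1/n$, and so $\phi(x_\infty)=0$. Therefore $\sigma(x_\infty,A)=0$, and $A$ is not closed in the $c$-Scott topology. Since the generalized Scott topology is always finer \cite{LZ}, it is strictly finer here. \end{proof}

\end{document}
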